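\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\Gr{\mathrm{Gr}}
\def\GL{\mathrm{GL}}
\def\RR{\mathbb{R}}
\def\QQ{\mathbb{Q}}
\def\ZZ{\mathbb{Z}}
\def\PP{\mathbb{P}}
\def\OO{\mathcal{O}}
\def\LL{\mathcal{L}}
\def\B{\mathcal{B}}
\def\C{\mathcal{C}}
\def\Sub{\mathcal{S}}
\def\Quo{\mathcal{Q}}

\title{Hook coefficients in the $K$-class of a matroid}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The $K$-class of a matrix orbit closure depends only on the matroid of the
matrix, through a formula that makes sense for every matroid. Berget and Fink
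conjectured that the Schubert coefficients of this class alternate in sign,
whether or not the matroid is realizable. In top dimension this is a theorem of
Larson and Stapledon. We prove the non-equivariant conjecture for hook shapes,
in every dimension and for every matroid. More generally, we prove a numerical
Kawamata--Viehweg theorem for products of hook Schubert classes of arbitrary
matroids. The conjecture for general shapes is not settled here.
\end{abstract}

\maketitle

\section{Introduction}
This paper concerns the signs that occur in the $K$-class of a \emph{matrix
orbit closure}, and whether they persist when there is no matrix. Let $v$ be a
complex $r$-by-$n$ matrix of rank $r$, and let $X_v$ be the closure of its
orbit under row operations and column scalings. Berget and Fink \cite{moc}
conjectured that the equivariant $K$-class of $X_v$ is a function of the
matroid of $v$, and described certain hook-shaped terms of it. They proved this
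conjecture in \cite{bfK}. There they also showed that the coefficients of $X_v$
in the basis of matrix Schubert varieties are the Schubert coefficients of the
corresponding torus orbit closure in the Grassmannian $\Gr(r,n)$.

The class of that torus orbit closure had been extended by Fink and Speyer
\cite{fs} to a class $y(M)$, defined for every matroid $M$ of rank $r$ on $[n]$.
Forgetting the torus action, write
\[
y(M)=\sum_\lambda c_\lambda(M)\,[\OO_{\Omega_\lambda}]\in K(\Gr(r,n)).
\]
Here $\lambda$ runs over the partitions inside the $r\times(n-r)$ rectangle, and
$\Omega_\lambda$ is the Schubert variety of \emph{dimension} $|\lambda|$. Let
$d(M)$ be $n$ minus the number of connected components of $M$. If $M$ is
realizable over the complex numbers, then $y(M)$ is the class of a variety of
dimension $d(M)$ with rational singularities, and a theorem of Brion \cite{brion}
gives the sign of each $c_\lambda(M)$. Berget and Fink proposed that
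realizability is not needed. The non-equivariant form of their conjecture
\cite[Section~9]{bfK} is the following.

\begin{conjecture}\label{conj:main}
For every matroid $M$ and every $\lambda$, we have
$(-1)^{d(M)-|\lambda|}c_\lambda(M)\ge 0$.
\end{conjecture}

The coefficients with $|\lambda|>d(M)$ vanish. Those with $|\lambda|=d(M)$ make
up the Chow class of $M$, and Larson and Stapledon \cite{ls} recently proved them
nonnegative, using the Hodge theory developed in \cite{lp}. Li \cite{li}
extended their theorem to flag matroids. Below the top dimension, Brion's
argument rests on Kawamata--Viehweg vanishing, and for a non-realizable matroid
there is no variety to apply it to. Our main result treats one family of shapes
in all dimensions. A \emph{hook} is a partition $(a,1^{k-1})$ with $a,k\ge1$.

\begin{theorem}\label{thm:main}
Conjecture~\ref{conj:main} holds for every matroid when $\lambda$ is a hook.
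It also holds when $\lambda$ is obtained from a hook, or from the empty
partition, by adding rows of length $n-r$ and columns of height $r$.
\end{theorem}

We deduce this from Theorem~\ref{thm:general}, which gives the sign predicted by
Kawamata--Viehweg vanishing for any product of hook classes, of any matroids,
twisted by any big and nef line bundle on a permutohedral variety. We do not
prove Conjecture~\ref{conj:main} for other shapes, nor its equivariant
refinement.

The closest earlier work concerns Speyer's $g$-polynomial \cite{speyer}. The
nonnegativity of its coefficient of $t^r$ was proved by Berget and Fink
\cite{bfEA}, and again by Eur, Fink and Larson \cite{efl}, whose results include
the case of Theorem~\ref{thm:general} with a single factor consisting of a full
row. Related inequalities for tautological classes and for tuples of matroids
are in \cite{wangK}. Wang \cite{wangG} has now shown that all coefficients of the
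$g$-polynomial are nonnegative. The $g$-polynomial determines the pairing of
$y(M)$ with the \emph{structure sheaf} of a Schubert variety of hook shape. The
coefficient $c_\lambda(M)$ is instead the pairing with the \emph{ideal sheaf of
its boundary}, and for $a,k\ge2$ this boundary has a component of shape
$(a,2,1^{k-2})$, which is not a hook.

We get around this by exchanging the Schubert boundary for the toric boundary.
First we express $\pm c_\lambda(M)$ as a nonnegative combination of signed
``half-open'' Euler characteristics, taken on faces of the matroid polytope.
Each of these is then split in two, as one would split the cohomology of a
subvariety of a torus by weight \cite{dk}. One part is a sum of virtual geometric
genera, which we compute from $g$-polynomials of minors. The other is the Euler
characteristic of half of the link of a tropical fan, and Hodge theory shows that
this fan is Lorentzian. The proof depends in an essential way on results of
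\cite{ls,li,wangG}, which we state where they are used.

The paper is organized as follows. Section~\ref{sec:background} collects
background. In Section~\ref{sec:halfopen} we introduce half-open Euler
characteristics and prove that their signs control products and big twists.
Section~\ref{sec:hooks} computes the Euler characteristic of a hook class, and
Section~\ref{sec:support} studies its support. The main theorem is proved in
Section~\ref{sec:proof}.

\subsection*{Conventions}
Varieties are complex, $K(X)$ is the Grothendieck ring of vector bundles, and
homology has rational coefficients. For a polytope $P$ we write $P^\circ$ for its
relative interior and $P_u$ for the face on which the linear form $u$ is
maximized. The number of lattice points in a set $S$ is $\#S$.

\section{Matroids and permutohedral varieties}\label{sec:background}
We use \cite{cls} as our reference for toric varieties and \cite{best,fs} for the
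$K$-classes of matroids.

\subsection{Permutohedral varieties}
A \textbf{root} is a vector $e_i-e_j\in\RR^n$ with $i\neq j$, and a \textbf{root
subspace} is a subspace $V$ spanned by roots. We give $V$ the lattice
$V\cap\ZZ^n$. A linearly independent set of roots is the edge set of a forest,
and is a basis for the lattice of its span. Hence, if two root subspaces meet
only in $0$, the lattice of their sum is the direct sum of their lattices.

The hyperplanes orthogonal to the roots in $V$ cut $V^*$ into the \textbf{braid
fan} $\B_V$. Its toric variety $X_V$ is smooth and projective, being a product of
permutohedral varieties. For $\sigma\in\B_V$ the space $V_\sigma=\sigma^\perp$ is
a root subspace, and the orbit closure $X_\sigma\subset X_V$ is $X_{V_\sigma}$.
We write $f|_\sigma$ for the restriction of $f\in K(X_V)$ to $X_\sigma$.

A \textbf{generalized permutohedron} for $V$ is a lattice polytope $P$ whose
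edges are parallel to roots in $V$. It defines a nef line bundle $\LL_P$ on
$X_V$, with $\chi(\LL_P)=\#P$ and $\LL_P|_\sigma=\LL_{P_\sigma}$. Here
$P_\sigma=P_u$ for $u$ in the relative interior of $\sigma$. If $\dim P=\dim V$,
that is, if $\LL_P$ is big, then $\chi(\omega_{X_V}\otimes\LL_P)=\#P^\circ$. We
call $P$ \textbf{ample} if its normal fan is $\B_V$.

The classes of ample line bundles span $K(X_V)$. Indeed, line bundles span it,
and if $\mathcal A$ is ample then $[\mathcal A]-1$ is nilpotent, so any line
bundle $\LL$ is a combination of the bundles $\LL\otimes\mathcal A^m$ with $m$
large.

\subsection{Classes of matroids}
Let $M$ be a matroid of rank $r$ on $[n]$. Its base polytope $P(M)$ has dimension
$d(M)$. We say that $M$ \textbf{lives on} $V$ if $P(M)$ is a generalized
permutohedron for $V$. Each face of $P(M)$ is the polytope of a matroid, which we
call a \textbf{face} of $M$, and $M_\sigma$ denotes the matroid of $P(M)_\sigma$.

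Suppose that $M$ lives on $V$, and let $\phi$ be a symmetric Laurent polynomial
in $r$ variables. If $\sigma$ is a maximal cone, then $M_\sigma$ has a single
basis $B_\sigma$. The Laurent polynomials $\phi(t_b:b\in B_\sigma)$ agree modulo
$t_i-t_j$ across a wall orthogonal to $e_i-e_j$. They therefore define a
torus-equivariant $K$-class \cite{vv}, and we let $\phi(M)$ be its image in
$K(X_V)$. Signs are chosen so that $\phi=t_1\cdots t_r$ gives $\LL_{P(M)}$.
Writing $\Sub$ and $\Quo$ for the tautological sub- and quotient bundles of
$\Gr(r,n)$, we have
\begin{equation}\label{eq:transfer}
\phi(M)|_\sigma=\phi(M_\sigma),\qquad
\chi\big(X_V,\phi(M)\big)=\chi\big(\Gr(r,n),\,y(M)\,\phi(\Sub^\vee)\big).
\end{equation}
The first equality follows from the definition. For the second, localization
shows that both sides are the value at $t=1$ of $\sum_B\phi(t_b:b\in B)\,H_B(t)$,
where $H_B$ is the lattice point generating function of the tangent cone of
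$P(M)$ at the basis $B$, translated to the origin. See \cite{fs} and
\cite[Section~10]{best}.

Let $\Omega^\lambda$ be the Schubert variety of codimension $|\lambda|$ dual to
$\Omega_\lambda$, and let $G_\lambda$ be the stable Grothendieck polynomial of
$\lambda$ evaluated at $1-t_1^{-1},\dots,1-t_r^{-1}$. Then
$[\OO_{\Omega^\lambda}]=G_\lambda(\Sub^\vee)$, and the classes
$[\OO_{\Omega^\lambda}(-1)]$ are dual to the classes $[\OO_{\Omega_\lambda}]$
under the Euler pairing \cite[Section~8]{buch}. Thus
\begin{equation}\label{eq:coefficient}
c_\lambda(M)=\chi\big(X_V,\LL_{P(M)}^{-1}\,G_\lambda(M)\big).
\end{equation}
We also need the untwisted number
\[
\chi_\lambda(M)=\chi\big(X_V,G_\lambda(M)\big)
=\chi\big(\Gr(r,n),\,y(M)\,[\OO_{\Omega^\lambda}]\big).
\]
The Chern character of $G_\lambda(M)$ begins in degree $|\lambda|$, with the Chow
class $s_\lambda(M)$ of the piecewise polynomial $s_\lambda(u_b:b\in B_\sigma)$.
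Here $V^*$ is lifted linearly to $\RR^n$ in any way. By Riemann--Roch,
\begin{equation}\label{eq:leading}
\chi_\lambda(M)=\int_{X_V}s_\lambda(M)\qquad\text{if }\dim V=|\lambda|.
\end{equation}

\section{Half-open Euler characteristics}\label{sec:halfopen}
In this section we isolate a sign condition on a class in $K(X_V)$. We show that
it is preserved by products and that it determines the sign of the Euler
characteristic after any big twist. No matroids are involved.

\subsection{Alternating classes}
Call $\xi\in V$ \textbf{generic} if it lies in no rational hyperplane of $V$. If
$V=0$, then $0$ is generic. We regard $\xi$ as a function on $V^*$. Let $D_\xi$
be the sum of the toric divisors whose rays satisfy $\xi>0$, and define
\begin{equation}\label{eq:halfopen}
\chi^\xi(f)=\chi\big(X_V,f\cdot[\OO(-D_\xi)]\big)
=\sum_{\substack{\sigma\in\B_V\\ \xi\ge0\text{ on }\sigma}}
(-1)^{\dim\sigma}\,\chi(X_\sigma,f|_\sigma).
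\end{equation}
If $P$ is ample, inclusion-exclusion over its facets shows that
\begin{equation}\label{eq:count}
\chi^\xi(\LL_P)=\#\{m: m+\epsilon\xi\in P\text{ for all small }\epsilon>0\}.
\end{equation}
Since $D_\xi+D_{-\xi}$ is anticanonical, Serre duality gives
\begin{equation}\label{eq:serre}
\chi^\xi(f^\vee)=(-1)^{\dim V}\chi^{-\xi}(f).
\end{equation}

We say that $f\in K(X_V)$ is \textbf{$k$-alternating} if
\[
(-1)^{\dim V_\sigma-k}\,\chi^\xi(f|_\sigma)\ge0
\]
for all $\sigma\in\B_V$ and all generic $\xi\in V_\sigma$.

\begin{proposition}\label{prop:product}
If $f$ is $k$-alternating and $f'$ is $k'$-alternating, then $ff'$ is
$(k+k')$-alternating.
\end{proposition}

\begin{proposition}\label{prop:twist}
If $f$ is $k$-alternating and $P$ is a generalized permutohedron for $V$ with
$\dim P=\dim V$, then $(-1)^{\dim V-k}\chi(\LL_P^{-1}f)\ge0$.
\end{proposition}

Both proofs use the displacement method of Fulton and Sturmfels \cite{fust}. The
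function $\sigma\mapsto\chi(f|_\sigma)$ is a Grothendieck weight in the sense of
Wang, who has given a product rule for such weights \cite{wangW}. Equation
\eqref{eq:product} below is a half-open counterpart of that rule.

\subsection{Mixed subdivisions}
Let $P$ be a generalized permutohedron for $V$ of full dimension, and let $Q$ be
ample. Translate both into $V$. Choose $w\in V^*$ vanishing on no nonzero
rational vector. Let $\C$ be the common refinement of the normal fan of $P$ and
the translated fan $\B_V-w$. This polyhedral complex does not depend on $Q$.

For a cell $C\in\C$, put $P_C=P_u$ and $Q_C=Q_{u+w}$, where $u$ is in the
relative interior of $C$. The polytopes $P_C+Q_C$ are the faces of the coherent
mixed subdivision of $P+Q$ obtained by lifting $Q$ with $w$ \cite{hs}. The
correspondence is an inclusion-reversing bijection. Vertices of $\C$ give the
maximal faces, and bounded cells give the faces that are not contained in the
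boundary of $P+Q$.

The direction spaces of $P_C$ and $Q_C$ are root subspaces. They meet only in
$0$, because $w$ vanishes on their intersection. So $P_C+Q_C$ is isomorphic to
$P_C\times Q_C$ as a lattice polytope.

\begin{proof}[Proof of Proposition~\ref{prop:product}]
Take $P$ to be ample as well. A vertex $u$ of $\C$ determines cones $\sigma$ and
$\tau$ of $\B_V$ containing $u$ and $u+w$ in their relative interiors, and
$V=V_\sigma\oplus V_\tau$. Write a generic $\xi\in V$ as $\xi'+\xi''$ accordingly.
Then $\xi'$ is generic in $V_\sigma$ and $\xi''$ is generic in $V_\tau$.

If $m$ is a lattice point and $\epsilon>0$ is small, then $m+\epsilon\xi$ lies on
no lower-dimensional face of the subdivision. By \eqref{eq:count}, the equality
\begin{equation}\label{eq:product}
\chi^\xi(ff')=\sum_u\chi^{\xi'}(f|_\sigma)\,\chi^{\xi''}(f'|_\tau)
\end{equation}
holds for $f=\LL_P$ and $f'=\LL_Q$. The data indexing the sum do not depend on $P$
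or $Q$, so it holds for all $f$ and $f'$ by bilinearity. Under our hypotheses
every term has sign $(-1)^{\dim V-k-k'}$ or is zero. The same argument applies on
each orbit closure in $X_V$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:twist}]
For ample $Q$ we have
\begin{equation}\label{eq:interior}
\chi(\omega_{X_V}\otimes\LL_P\otimes\LL_Q)=\#(P+Q)^\circ
=\sum_{C\in\C\text{ bounded}}\#P_C^\circ\cdot\#Q_C^\circ.
\end{equation}
We group these terms by vertices of $\C$. Choose a point $q\in P^\circ$ lying on
no rational affine hyperplane of $V$, and put
\[
h(u)=\max_{x\in P}u(x-q).
\]
This function is linear on each cell of $\C$ and tends to infinity with $u$. It is
not constant on any edge of $\C$, because edges have rational directions. So $h$
has a maximum on a cell exactly when the cell is bounded, and the maximum is then
attained at a single vertex.

Fix a vertex $u$. Let $V'$ be the direction space of $P_u$, and let $\tau$ be the
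cone of $\B_V$ containing $u+w$ in its relative interior, so that
$V=V'\oplus V_\tau$. For $x\in P_u$ write $x-q=x'+\xi_u$ in this decomposition.
The vector $\xi_u\in V_\tau$ is generic and is independent of $x$ and $Q$. For
small $(a,b)\in V'^*\oplus V_\tau^*$,
\[
h\big(u+(a,b)\big)=h(u)+\max_{x\in P_u}a(x')+b(\xi_u).
\]
The cells containing $u$ correspond to pairs consisting of a face $P'$ of $P_u$
and a face $Q'$ of $Q_\tau$. Near $u$, such a cell is the product of the normal
cones of $P'$ and $Q'$. Its maximum is at $u$ if and only if both of the following
hold:
\begin{enumerate}
\item $\max_{x\in P_u}a(x')\le0$ for all $a$ in the normal cone of $P'$;
\item $b(\xi_u)\le0$ for all $b$ in the normal cone of $Q'$.
\end{enumerate}
Let $n_u\geq0$ be the sum of $\#P'^\circ$ over the faces satisfying (1). Condition
(2) says that $m+\epsilon\xi_u\in Q_\tau$ for $m\in Q'^\circ$ and small
$\epsilon>0$. Hence the cells with maximum at $u$ contribute
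$n_u\,\chi^{\xi_u}(\LL_Q|_\tau)$ to \eqref{eq:interior}. By linearity,
\[
\chi(\omega_{X_V}\otimes\LL_P\otimes f')=\sum_un_u\,\chi^{\xi_u}(f'|_\tau)
\qquad\text{for all }f'\in K(X_V).
\]
Take $f'=f^\vee$. Serre duality and \eqref{eq:serre} turn this into
\[
(-1)^{\dim V}\chi(\LL_P^{-1}f)
=\sum_un_u\,(-1)^{\dim V_\tau}\chi^{-\xi_u}(f|_\tau),
\]
in which every term has sign $(-1)^k$ or is zero.
\end{proof}

\section{Hook shapes}\label{sec:hooks}
From now on $\lambda=(a,1^{k-1})$ is a hook in the $r\times(n-r)$ rectangle. Put
\[
i=n-r-a,\qquad j=r-k,\qquad\text{so that}\qquad|\lambda|=n-1-i-j.
\]
Let $M$ be a matroid of rank $r$ on $[n]$ with $\ell$ loops, $\ell^*$ coloops, and
$c$ further connected components. The expected dimension of the intersection of
$y(M)$ with $\Omega^\lambda$ is
\[
e(M)=d(M)-|\lambda|=(i-\ell)+(j-\ell^*)-(c-1).
\]
We say that $M$ \textbf{meets} $\lambda$ if $\ell\le i$, $\ell^*\le j$ and
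$e(M)\ge0$.

\begin{theorem}\label{thm:genus}
If $M$ does not meet $\lambda$, then $\chi_\lambda(M)=0$. If $M$ meets $\lambda$,
then
\[
(-1)^{e(M)}\big(\chi_\lambda(M)-1\big)\ge0.
\]
\end{theorem}

For $e(M)>0$ this is the inequality satisfied by a connected variety of dimension
$e(M)$ whose structure sheaf has no intermediate cohomology. The proof is in
Section~\ref{ssec:genus proof}.

\subsection{The $g$-polynomial}
Define
\[
R_M(x,z)=\sum_{p,q}\chi\big(y(M)\,[{\textstyle\bigwedge^p}\Sub]\,
[{\textstyle\bigwedge^q}\Quo^\vee]\big)\,x^pz^q.
\]
This is multiplicative under direct sums, and equals $1+z$ for a loop and $1+x$
for a coloop. Fink and Speyer \cite[Section~6]{fs} showed that, for a connected
matroid on at least two elements, $R_M(x,z)=-g_M(xz-1)$, where $g_M$ is Speyer's
polynomial. If $M_1,\dots,M_c$ are the components of $M$ other than loops and
coloops, it follows that
\begin{equation}\label{eq:R}
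R_M(x,z)=(1+z)^{\ell}(1+x)^{\ell^*}\prod_{m=1}^c\big(-g_{M_m}(xz-1)\big).
\end{equation}

We will need somewhat more than the nonnegativity of $g_M$. Let $\Sigma_M$ be the
Bergman fan of $M$ in $\RR^n/\RR\mathbf 1$. For $S\subsetneq[n]$, let $C_S$ be
the cone generated by the images of the vectors $e_s$, $s\in S$. These cones form
a complete fan.

\begin{theorem}[Wang {\cite[Theorem~1.3 and Section~1.2]{wangG}}]\label{thm:wang}
Let $M$ be connected of rank at least $2$, and let $w$ be sufficiently generic. Put
\[
Y_S=\{(x,x')\in\Sigma_M\times\Sigma_{M^*}:x+x'\in C_S-w\},\qquad
\partial Y_S=\bigcup_{s\in S}Y_{S\setminus s}.
\]
For $\emptyset\ne S\subsetneq[n]$, the homology of $(Y_S,\partial Y_S)$ is
concentrated in degree $|S|-1$, and
\[
g_M(t)=\sum_S\dim H_{|S|-1}(Y_S,\partial Y_S)\,t^{|S|}.
\]
\end{theorem}

\begin{lemma}\label{lem:g}
With $M_1,\dots,M_c$ as above, there is a polynomial $p(t)$ with nonnegative
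coefficients such that
\[
\prod_{m=1}^cg_{M_m}(t)=t^c\big(1+(1+t)\,p(t)\big).
\]
\end{lemma}

\begin{proof}
Polynomials of the form $1+(1+t)p(t)$, with $p$ nonnegative, are closed under
multiplication. So we may assume that $M$ is connected. If it has rank $1$, then
$g_M(t)=t$.

Otherwise, filter $Y=\Sigma_M\times\Sigma_{M^*}$ by the closed polyhedral subsets
$Y^{(m)}=\bigcup_{|S|\le m+1}Y_S$. The set $Y^{(-1)}$ is empty, since $\dim Y=n-2$
and $w$ is generic. By excision and Theorem~\ref{thm:wang}, the homology of
$(Y^{(m)},Y^{(m-1)})$ is concentrated in degree $m$, where its dimension is the
coefficient of $t^{m+1}$ in $g_M(t)$. As in cellular homology, these groups form a
chain complex computing $H_*(Y)$. But $Y$ is a cone, and so has the homology of a
point. We may therefore take the coefficient of $t^m$ in $p(t)$ to be the rank of
the differential from degree $m+1$ to degree $m$.
\end{proof}

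\subsection{Proof of Theorem~\ref{thm:genus}}\label{ssec:genus proof}
If $c=0$, then $y(M)$ is the class of a point, $\chi_\lambda(M)=0$, and $e(M)<0$.
Assume that $c\ge1$.

Let $\PP=\PP^{n-1}\times(\PP^{n-1})^\vee$ parametrize pairs of a line and a
hyperplane in $\mathbb C^n$, and let $I\subset\PP$ be the incidence divisor. In
$K(\PP)$ put
\[
\alpha=1-[\OO(-1,0)],\qquad\beta=1-[\OO(0,-1)],\qquad
\delta=[\OO_I]=1-[\OO(-1,-1)].
\]
Let $F\subset\Gr(r,n)\times\PP$ be the variety of flags consisting of a line, an
$r$-plane and a hyperplane. Pull $y(M)$ back to $F$ and push it forward to $\PP$.
The Koszul resolution of $\OO_F$ shows that the result is $R_M(\beta-1,\alpha-1)$
\cite[Section~4]{fs}. By \eqref{eq:R} and Lemma~\ref{lem:g}, this equals
$\delta\Psi$, where
\[
\Psi=\alpha^\ell\beta^{\ell^*}\delta^{c-1}
\Big(1+[\OO(-1,-1)]\sum_{m\ge0}(-1)^mp_m\,\delta^m\Big)
\]
and the $p_m\ge0$ are the coefficients of $p(t)$.

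Choose subspaces $E_1\subset E_2\subset\mathbb C^n$ with $\dim E_1=i+1$ and
$\operatorname{codim}E_2=j+1$. Then $\Omega^\lambda$ consists of the $r$-planes $L$
such that $L\cap E_1\ne0$ and $L+E_2\ne\mathbb C^n$. The pairs of a line in $E_1$
and a hyperplane containing $E_2$ form a subvariety $W\cong\PP^i\times\PP^j$ of
$I$. Since $F\to I$ is smooth, the preimage of $W$ in $F$ is smooth. It maps
birationally onto $\Omega^\lambda$, which has rational singularities. Hence
$[\OO_{\Omega^\lambda}]$ is obtained from $[\OO_W]\in K(I)$ by pulling back to $F$
and pushing forward.

The restriction map $K(\PP)\to K(I)$ is surjective, so we can choose a preimage
$\theta$ of $[\OO_W]$. Then $\delta\theta=[\OO_W]$ in $K(\PP)$, and the projection
formula gives
\[
\chi_\lambda(M)=\chi(\PP,\delta\Psi\theta)=\chi(W,\Psi|_W).
\]
This vanishes if $\ell>i$, if $\ell^*>j$, or if $e(M)<0$.

Suppose that $M$ meets $\lambda$, and put $e=e(M)$. For $0\leq m\leq e$, let $Z_m$
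be a general linear section of dimension $m$ of the Segre variety
$\PP^{i-\ell}\times\PP^{j-\ell^*}$. We have shown that
\begin{equation}\label{eq:segre}
\chi_\lambda(M)=\chi(\OO_{Z_e})
+\sum_{m=0}^e(-1)^mp_m\,\chi\big(\OO_{Z_{e-m}}(-1)\big).
\end{equation}
By Kodaira vanishing, every term of the sum has sign $(-1)^e$ or is zero. If
$e=0$, then $Z_e$ is a nonempty finite set. If $e>0$, then by the Lefschetz
hyperplane theorem $Z_e$ is connected and $H^m(\OO_{Z_e})=0$ for $0<m<e$. In
either case $(-1)^e(\chi(\OO_{Z_e})-1)\ge0$. \qed

\section{The support of a hook class}\label{sec:support}
Theorem~\ref{thm:genus} controls $\chi_\lambda$ up to a summand $1$ for each
matroid that meets $\lambda$. In this section we determine the sign of the total
contribution of these summands to \eqref{eq:halfopen}. Let $M$ live on $V$, and put
\[
e=\dim V-|\lambda|,\qquad
\Sigma=\{\sigma\in\B_V:M_\sigma\text{ meets }\lambda\}.
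\]
Passing to a face of a matroid cannot remove a loop or coloop, and cannot raise
the dimension. So $\Sigma$ is a subfan of $\B_V$, possibly empty.

\begin{proposition}\label{prop:support}
For every generic $\xi\in V$,
\[
(-1)^e\sum_{\substack{\sigma\in\Sigma\\ \xi\ge0\text{ on }\sigma}}
(-1)^{\dim\sigma}\ge0.
\]
\end{proposition}

When $\lambda=(n-r)$ and $\dim V=n-1$, the fan $\Sigma$ is the Bergman fan of $M$
provided that $M$ is connected. In that case the proposition follows from the
theorem of Adiprasito and Bj\"orner on filtered geometric lattices \cite{ab}.

\subsection{Lorentzian fans}
We recall three results. The first gives the Hodge theory of Schur classes. Its
first assertion is due to Larson and Stapledon \cite{ls}. Both assertions follow
from \cite[Corollary~1.4 and Theorem~1.6]{li}, according to which
$\int s_\nu(M)(\sum_b z_bA_b)^m$ is a Lorentzian polynomial in the $z_b$, or zero,
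for any nef classes $A_b$.

\begin{theorem}[Larson--Stapledon, Li]\label{thm:hodge}
Let $M$ live on $V$, let $\nu$ be a partition with $m=\dim V-|\nu|\ge0$, and let
$A$ be an ample divisor on $X_V$. Then $\int_{X_V}s_\nu(M)A^m\ge0$. If $m\ge2$,
the form $(D,D')\mapsto\int_{X_V}s_\nu(M)A^{m-2}DD'$ on real divisor classes has at
most one positive eigenvalue.
\end{theorem}

A \textbf{tropical fan} is a pure-dimensional simplicial fan with a positive
balanced weighting of its maximal cones. All of ours are subfans of projective
fans. We need the notion of a \textbf{Lorentzian fan} only through the next two
theorems.

\begin{theorem}[Ross \cite{ross}]\label{thm:ross}
A quasiprojective tropical fan is Lorentzian if and only if the link of each cone
of codimension at least $2$ is connected, and the intersection form on the star of
each cone of codimension $2$ has exactly one positive eigenvalue.
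\end{theorem}

\begin{theorem}[Wang {\cite[Theorems~1.5 and~1.8]{wangG}}]\label{thm:artin}
If $\Sigma$ is a Lorentzian fan of dimension $e$, and $K$ is a pointed polyhedral
cone in its ambient space, then $\widetilde H_m(\Sigma\setminus K)=0$ for $m<e-1$.
\end{theorem}

We use this last result only for subfans of projective fans. For these,
\cite[Theorem~1.8]{wangG} applied to a positive strictly convex function gives the
case $K=\{0\}$, and \cite[Theorem~1.5]{wangG} says that
$\widetilde H_m(\Sigma\setminus K)$ injects into
$\widetilde H_m(\Sigma\setminus\{0\})$.

\subsection{Proof of Proposition~\ref{prop:support}}
We may assume that $\Sigma$ is nonempty.

\begin{lemma}\label{lem:pure}
The fan $\Sigma$ is pure of dimension $e$. With the weights
$\int_{X_\sigma}s_\lambda(M_\sigma)$, it is the tropical fan representing
$s_\lambda(M)$.
\end{lemma}

\begin{proof}
If $\sigma\in\Sigma$, then $|\lambda|\le d(M_\sigma)\le\dim V-\dim\sigma$, so
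$\dim\sigma\le e$. If $\sigma\in\B_V$ has dimension $e$, then by
\eqref{eq:leading} the Minkowski weight $s_\lambda(M)$ takes the value
$\chi_\lambda(M_\sigma)$ on $\sigma$. By Theorem~\ref{thm:genus} this is positive
for $\sigma\in\Sigma$ and zero otherwise. It remains to prove purity.

Let $\tau\in\Sigma$ and $N=M_\tau$, and define $\ell,\ell^*,c$ for $N$ as in
Section~\ref{sec:hooks}. Since $N$ meets $\lambda$, we have $c\geq1$, and there
are integers $i'\in[\ell,i]$ and $j'\in[\ell^*,j]$ with
$(i'-\ell)+(j'-\ell^*)=c-1$. They define a hook $\mu\supset\lambda$ of size $d(N)$
which $N$ meets. Let $V'$ be the direction space of $P(N)$. On $X_{V'}$, Pieri's
rule and Theorems~\ref{thm:hodge} and~\ref{thm:genus} give
\[
\int s_\lambda(N)\,s_1(N)^{e(N)}\ \ge\ \int s_\mu(N)=\chi_\mu(N)\ \ge\ 1.
\]
So $s_\lambda(N)$ has nonzero degree on some orbit closure of dimension $|\lambda|$
in $X_{V'}$. The corresponding face $N'$ of $N$ has $\chi_\lambda(N')\ne0$. It
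therefore meets $\lambda$, and $d(N')=|\lambda|$.

The normal cone of $P(N')$ in $V^*$ has dimension $e$, contains $\tau$, and is a
union of braid cones. It thus contains an $e$-dimensional braid cone
$\sigma\supset\tau$, and $M_\sigma=N'$ shows that $\sigma\in\Sigma$.
\end{proof}

\begin{lemma}\label{lem:lorentzian}
The tropical fan $\Sigma$ is Lorentzian.
\end{lemma}

\begin{proof}
We check the conditions of Theorem~\ref{thm:ross}. Let $\tau\in\Sigma$ have
codimension $m\ge2$. The star of $\tau$ in $\Sigma$ represents $s_\lambda(M_\tau)$
on $X_\tau$. Choose an ample divisor $A=\sum_\rho a_\rho D_\rho$ on $X_\tau$ with
all $a_\rho>0$, and put
\[
\langle D,D'\rangle=\int_{X_\tau}s_\lambda(M_\tau)A^{m-2}DD'.
\]
By Lemma~\ref{lem:pure}, $\langle D_\rho,A\rangle>0$ if $\rho$ is a ray of the
star, and $\langle D_\rho,-\rangle=0$ if it is not. In particular
$\langle A,A\rangle>0$, so by Theorem~\ref{thm:hodge} the form has exactly one
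positive eigenvalue. For $m=2$ this is the second condition, because every divisor
on the star is restricted from $X_\tau$.

Suppose that the link of $\tau$ were disconnected. Split its rays into two
nonempty sets such that no cone of the star has rays in both, and let $A_1$ and
$A_2$ be the corresponding parts of $A$. Then $\langle A_1,A_2\rangle=0$, and
$\langle A_b,A_b\rangle=\langle A_b,A\rangle>0$ for $b=1,2$. The form would have
two positive eigenvalues, a contradiction.
\end{proof}

We now prove the proposition. If $e=0$, the sum is $1$. If $e=1$, it is $1$ minus
the number of rays of $\Sigma$ on which $\xi$ is positive, and balancing provides
at least one such ray.

Let $e\ge2$. The cones of $\Sigma$ on which $\xi\ge0$ form a simplicial complex
$\Delta$ of dimension at most $e-1$, and the sum in question is
$-\widetilde\chi(\Delta)$. Let $h$ be the support function of an ample polytope,
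translated to have $0$ in its interior. For $\epsilon>0$, the set
\[
K=\{u\in V^*:u(\xi)+\epsilon h(u)\le0\}
\]
is a pointed polyhedral cone. The function defining it is linear on each cone of
$\Sigma$, and for small $\epsilon$ it has the same sign as $\xi$ on each ray. Hence
$\Sigma\setminus K$ is homotopy equivalent to $\Delta$. By
Lemma~\ref{lem:lorentzian} and Theorem~\ref{thm:artin},
\[
-\widetilde\chi(\Delta)=(-1)^e\dim\widetilde H_{e-1}(\Delta),
\]
as required. \qed

\section{Positivity of hook coefficients}\label{sec:proof}
We now combine the results of the last two sections.

\begin{theorem}\label{thm:alternating}
If $M$ has rank $r$ and lives on $V$, and $\lambda$ is a hook in the
$r\times(n-r)$ rectangle, then $G_\lambda(M)$ is $|\lambda|$-alternating.
\end{theorem}

\begin{proof}
By \eqref{eq:transfer}, the restriction of $G_\lambda(M)$ to an orbit closure is a
class of the same kind. So it is enough to show that
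$(-1)^e\chi^\xi(G_\lambda(M))\ge0$ for generic $\xi\in V$, where
$e=\dim V-|\lambda|$.

For a face $N$ of $M$, put $\pi(N)=\chi_\lambda(N)-1$ if $N$ meets $\lambda$, and
$\pi(N)=0$ otherwise. By \eqref{eq:halfopen} and Theorem~\ref{thm:genus},
\begin{equation}\label{eq:split}
\chi^\xi(G_\lambda(M))=
\sum_{\substack{\sigma\in\Sigma\\ \xi\ge0\text{ on }\sigma}}(-1)^{\dim\sigma}
\ +\sum_{\substack{\sigma\in\B_V\\ \xi\ge0\text{ on }\sigma}}
(-1)^{\dim\sigma}\pi(M_\sigma).
\end{equation}
The first sum has the required sign by Proposition~\ref{prop:support}. The terms
of the second need not have a common sign, so we collect them by faces of $M$.

Let $C$ be a relatively open convex polyhedral cone in $V^*$. The compactly
supported Euler characteristic of $C\cap\{\xi\ge-1\}$ is $(-1)^{\dim C}$ if
$\xi\ge0$ on $C$. Otherwise this set is the disjoint union of two open cells of
consecutive dimensions, and its Euler characteristic is $0$. Let $C_N$ be the
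relative interior of the normal cone of the face $P(N)$. It is the disjoint union
of the relative interiors of the braid cones $\sigma$ with $M_\sigma=N$. By
additivity, the second sum in \eqref{eq:split} equals
\[
\sum_{N\,:\ \xi\ge0\text{ on }C_N}(-1)^{\dim V-d(N)}\,\pi(N).
\]
Theorem~\ref{thm:genus} says that $(-1)^{d(N)-|\lambda|}\pi(N)\ge0$. So each term
of this last sum has sign $(-1)^e$ or is zero.
\end{proof}

\begin{example}
Let $M=U_{2,5}$ and $\lambda=(2,1)$, so that $i=1$, $j=0$ and $e=1$. Since
$g_M(t)=3t+2t^2$, formula \eqref{eq:segre} gives $\chi_\lambda(M)=1$. The proper
faces meeting $\lambda$ are the five facets $x_b=0$. Each is a copy of $U_{2,4}$
with a loop, and has $\chi_\lambda=2$. If $\xi$ has $m$ negative coordinates, the
two sums in \eqref{eq:split} are $1-m$ and $-m$.
\end{example}

Here is the general form of our result.

\begin{theorem}\label{thm:general}
Let $M_1,\dots,M_s$ be matroids living on $V$, of ranks $r_1,\dots,r_s$, and let
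$\lambda^m$ be a hook in the $r_m\times(n-r_m)$ rectangle for each $m$. If $P$ is
a generalized permutohedron for $V$ with $\dim P=\dim V$, then
\[
(-1)^{\dim V-|\lambda^1|-\dots-|\lambda^s|}\,
\chi\big(X_V,\LL_P^{-1}\,G_{\lambda^1}(M_1)\cdots G_{\lambda^s}(M_s)\big)\ge0.
\]
\end{theorem}

\begin{proof}
If $s=0$, the left side is $\#P^\circ$. Otherwise apply
Theorem~\ref{thm:alternating} and Propositions~\ref{prop:product}
and~\ref{prop:twist}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $V$ be the direction space of $P(M)$, and take $P=P(M)$ and all $M_m=M$ in
Theorem~\ref{thm:general}. By \eqref{eq:coefficient}, the case $s=1$ is the
assertion for hooks.

The partitions $(n-r)$ and $(1^r)$ are themselves hooks. Their Schubert varieties
are smaller Grassmannians, and each of these meets a general Schubert variety in a
Schubert variety, or not at all. Thus in $K(\Gr(r,n))$, multiplication by
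$[\OO_{\Omega^{(n-r)}}]$ adds a full row to a partition, and multiplication by
$[\OO_{\Omega^{(1^r)}}]$ adds a full column, whenever the result fits in the
rectangle. For each of the remaining shapes, $[\OO_{\Omega^\lambda}]$ is therefore
a product of hook classes, and the assertion follows from \eqref{eq:transfer},
\eqref{eq:coefficient} and Theorem~\ref{thm:general}.
\end{proof}

\begin{remark}
By Proposition~\ref{prop:twist}, Conjecture~\ref{conj:main} would follow in full
if $G_\lambda(M)$ were $|\lambda|$-alternating for every $\lambda$.
Theorem~\ref{thm:hodge} holds for all shapes. What is missing for a general shape
is a counterpart of Theorem~\ref{thm:genus}, since the $g$-polynomial sees only
the Schubert conditions that are imposed on one line and one hyperplane.
\end{remark}

\end{document}
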